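\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[comma,numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newcommand{\GN}{G_{\mathrm N}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\rH}{r_{\mathrm h}}
\newcommand{\OH}{\Omega_{\mathrm h}}
\newcommand{\dd}{\mathrm d}
\newcommand{\iu}{\mathrm i}
\newcommand{\eu}{\mathrm e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Superradiance of Tensor and Vector Waves\\ in Modified Gravity (MOG)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Rotating black holes in the modified theory of gravity MOG carry a vector charge, which couples the tensor and vector gravitational waves that scatter off them. We compute the superradiant amplification factors of this coupled system in closed form, at leading order for long wavelengths, for every multipole, every spin and every value of the MOG parameter $\alpha$. For slow rotation, and for any rotation at large $\alpha$, the formula covers the whole superradiant band. It also extends the Starobinsky--Churilov formula to gravito-electromagnetic waves on Kerr--Newman black holes. MOG black holes have been argued to be fainter than Kerr black holes of the same mass and spin. We find that at low frequency their tensor-led gain is instead larger, by a factor of at least $(1+\alpha)^2$. Their peak gain decreases as $0.57\,(1+\alpha)^{-4}$ at large $\alpha$. This is one power faster than for light, so that light ends up being amplified more strongly than gravitational waves.
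\end{abstract}

\section{Introduction}

A rotating black hole amplifies waves of frequency $\omega$ and azimuthal order $m$ if $0<\omega<m\OH$, where $\OH$ is the angular velocity of its horizon \cite{Bek73,Brito}. In general relativity (GR) the size of this effect, called superradiance, depends strongly on the kind of wave. The largest gains are about $0.4\%$ for scalar waves, $4.4\%$ for light and $138\%$ for gravitational waves \cite{TP74,Brito}. For long wavelengths all three were computed in closed form by Starobinsky and Churilov \cite{Sta73,SC74,Page76}.

Modified Gravity (MOG) adds a vector field to the gravitational sector and enlarges the gravitational constant by a factor $1+\alpha$ \cite{Mof06}. Its rotating black holes have the Kerr--Newman form, with a vector charge fixed by their mass \cite{Mof15}. Wondrak, Nicolini and Moffat \cite{WNM} showed that the critical frequency $m\OH$ drops quickly with $\alpha$. They modeled the reflectance of a test scalar field by a step function, concluded that MOG black holes are fainter than their GR counterparts, and argued that fields of higher spin would behave alike. A step function has zero gain, so the amplification itself was left undetermined. Test scalar fields on this background continue to be studied \cite{Shod26}. The gravitational waves of the theory are harder to treat, because the charge couples the tensor and vector perturbations.

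The same coupling occurs for charged black holes in GR. Without rotation the equations can be decoupled \cite{Moncrief,Chandra}, and the low-frequency absorption is known \cite{CHO09}. Near-extremal charged holes, including slowly rotating ones, are treated in \cite{BIPU}. With arbitrary rotation, the equations were separated only recently by Hintz \cite{Hintz26}. This has led to studies of quasinormal modes, radiative amplitudes and wave conversion \cite{DCH26,Moto26,Dest26}. The work closest to ours concerns zero frequency. Chakraborty, Katagiri, Pani and Shi determined the static tidal response of Kerr--Newman black holes and showed that their Love numbers vanish \cite{CKPS26}; see also \cite{AllOrders26} on the role of symmetries. In \cite{HarrisonRN26} the static perturbations of non-rotating charged holes were generated from neutral ones by a Harrison transformation.

Here we ask how strongly a MOG black hole amplifies the coupled waves. The answer is eq.~\eqref{eq:main}, which to our knowledge is new for Kerr--Newman black holes as well. We do not claim the solvability of the stationary problem as new. We solve it in a form that gives the flux normalized to incident waves, and use it as an input at finite frequency. There the static response alone is not sufficient: at large $\alpha$, neighboring multipoles mix at leading order and the result of this mixing varies across the band.

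The treatment of stationary perturbations is exact. The scattering problem is solved by matched asymptotic expansions, as in \cite{Sta73,SC74,Page76}. We obtain the leading terms and give no error bounds.

Sec.~\ref{sec:BH} relates the MOG black hole to a Kerr black hole of a different mass. In Sec.~\ref{sec:waves} we extend this relation to stationary perturbations and their flux, and connect them to waves at infinity. In Sec.~\ref{sec:SR} we derive the amplification factors and compare them with GR. Sec.~\ref{sec:summary} contains our conclusions. We set $c=\hbar=1$ and use Gaussian units and the signature $(+,-,-,-)$.

\section{Black Holes in MOG}
\label{sec:BH}

\subsection{Setup}

We adopt the strong-field form of MOG used in \cite{Mof15,WNM}. The scalar fields are held constant, $G=(1+\alpha)\GN$, and the vector mass is neglected. If $B_{\mu\nu}$ is the field strength of the vector, the metric and $F=\sqrt G\,B$ then obey the Einstein--Maxwell equations. We perturb both of them. The hole is electrically neutral, so that light is a test field.

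A hole of mass $M$ has vector charge $Q_{\mathrm g}=\sqrt{\alpha\GN}\,M$. We introduce
\begin{equation}
C=\sqrt{1+\alpha},\qquad S=\sqrt\alpha,\qquad M_0=C\,\GN M,
\end{equation}
so that $C^2-S^2=1$ and the geometric mass and charge are
\begin{equation}
\cM=GM=CM_0,\qquad \cQ=\sqrt G\,Q_{\mathrm g}=SM_0 .
\end{equation}
All our amplification factors apply to a Kerr--Newman black hole upon setting $M_0^2=\cM^2-\cQ^2$ and $\alpha=\cQ^2/M_0^2$.

\subsection{Rotating Black Hole Solutions}

Let $a$ be the spin parameter, $z=r-\cM$ and $b=\sqrt{M_0^2-a^2}$. In ingoing coordinates, which are regular on the future horizon, the line element is
\begin{equation}
\label{eq:metric}
ds^2=f\,\tau^2-2\tau\,(\dd z-a\sin^2\!\theta\,\dd\phi)-\rho^2(\dd\theta^2+\sin^2\!\theta\,\dd\phi^2),
\end{equation}
where
\begin{equation}
\tau=\dd v-a\sin^2\!\theta\,\dd\phi,\quad
f=\frac{\Delta-a^2\sin^2\!\theta}{\rho^2},\quad
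\Delta=z^2-b^2,\quad
\rho^2=r^2+a^2\cos^2\!\theta .
\end{equation}
The horizon lies at $\rH=\cM+b$, and $\OH=a/(\rH^2+a^2)$. We take $0<a<M_0$ and treat the endpoints as limits.

The Kerr metric with mass $M_0$ and the same $a$ is also given by \eqref{eq:metric}, with the same $\Delta$ but with $r=z+M_0$. We call it the seed.

\subsection{Harrison Transformation}
\label{sec:Harrison}

Consider any solution with a Killing vector $\xi$, not necessarily axisymmetric. Put $f=g(\xi,\xi)$ and $\eta=\xi^\flat/f$, and write $ds^2=f\eta^2-\gamma/f$, where $\gamma$ is a metric on the space of orbits of $\xi$. For a function $h$ on that space,
\begin{equation}
\cS[h]=\eta\wedge\dd h+\iu f^{-1}\ast_\gamma\dd h
\end{equation}
is the self-dual two-form with $\iota_\xi\cS[h]=\dd h$. The Ernst potentials $\cE$ and $\Phi$ \cite{Ernst68} are defined by
\begin{equation}
\label{eq:Ernst}
F=\re\cS[\Phi],\qquad
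-\dd\xi^\flat=\re\bigl(\cS[\cE]+2\bar\Phi\,\cS[\Phi]\bigr),\qquad
f=\re\cE+|\Phi|^2 .
\end{equation}
We collect them in the vector $u=(u_0,u_1,u_2)=\bigl(\frac{1+\cE}2,\frac{1-\cE}2,\Phi\bigr)$ and use the Hermitian form $\langle u,u\rangle=|u_0|^2-|u_1|^2+|u_2|^2$. Then
\begin{equation}
\label{eq:twist}
f=\langle u,u\rangle,\qquad \dd\eta=2f^{-2}\ast_\gamma\im\langle u,\dd u\rangle .
\end{equation}
The field equations follow from the three-dimensional Lagrangian \cite{Kinn73,Exact}
\begin{equation}
\label{eq:L3}
L_3=\frac{\sqrt\gamma}{16\pi G}\left[R(\gamma)
+2\,\frac{\langle u,u\rangle\langle\nabla u,\nabla u\rangle-|\langle u,\nabla u\rangle|^2}{\langle u,u\rangle^2}\right],
\end{equation}
which is invariant under $U(2,1)$ and under local rescalings of $u$. In terms of $X=u_1/u_0$ and $Y=u_2/u_0$, one such symmetry is the Harrison transformation \cite{Harr68}
\begin{equation}
\label{eq:Harrison}
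X'=CX+SY,\qquad Y'=SX+CY,\qquad \gamma'=\gamma .
\end{equation}
The normalization $u_0'+u_1'=1$ is restored by dividing the transformed vector by $\Lambda=u_0+Cu_1+Su_2$.

The split into $\eta$ and $\gamma$ fails on the ergosurface $f=0$. We therefore write the transformation in four-dimensional form, as Geroch did in vacuum \cite{Ger71}. Eq.~\eqref{eq:twist} gives
\begin{equation}
f'=f/|\Lambda|^2,\qquad
\dd\eta'=|\Lambda|^2\dd\eta-2f^{-1}\ast_\gamma\im(\bar\Lambda\,\dd\Lambda).
\end{equation}
Hence $\eta'=|\Lambda|^2\eta+\beta$, where
\begin{equation}
\label{eq:beta}
\dd\beta=2\re\bigl(\bar\Lambda\,\cS[\Lambda]\bigr),\qquad \iota_\xi\beta=1-|\Lambda|^2 .
\end{equation}
With $\Phi'=(Su_1+Cu_2)/\Lambda$, the new fields are
\begin{equation}
\label{eq:4d}
g'=|\Lambda|^2g+2\,\xi^\flat\beta+\frac{f}{|\Lambda|^2}\,\beta^2,\qquad
F'=\re\bigl(|\Lambda|^2\cS[\Phi']+\beta\wedge\dd\Phi'\bigr).
\end{equation}
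A self-dual two-form is determined by its real part. By \eqref{eq:Ernst}, $\cS[\Phi]$, $\Phi$, $\cS[\cE]$ and $\cE$ are thus smooth wherever $g$ and $F$ are. Since $\Lambda$ and $\Phi'$ are holomorphic in $\cE$ and $\Phi$, the chain rule shows that $\cS[\Lambda]$ and $\cS[\Phi']$ are smooth too. So \eqref{eq:beta} and \eqref{eq:4d} are regular at $f=0$, provided that $\Lambda\ne0$.

For the seed, with $\xi=\partial_v$, a suitable orientation and $\zeta=z-\iu a\cos\theta$, one has
\begin{equation}
X=\frac{M_0}{\zeta},\qquad Y=0,\qquad
\Lambda=\frac{\zeta+\cM}{\zeta+M_0},\qquad
\beta=(1-|\Lambda|^2)\,\tau .
\end{equation}
Then $X'=\cM/\zeta$ and $Y'=\cQ/\zeta$, and \eqref{eq:4d} reproduces the MOG metric \eqref{eq:metric}. The function $\Lambda$ is finite and nonzero on and outside the horizon.

\section{Wave Scattering by MOG Black Holes}
\label{sec:waves}

We consider perturbations of frequency $\omega\ge0$ and order $m\ge1$, and abbreviate
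\begin{equation}
\label{eq:sigma}
w=(\rH^2+a^2)\,\omega,\qquad
\sigma=am-w=(\rH^2+a^2)(m\OH-\omega).
\end{equation}
Reflection in the equatorial plane splits the perturbations into two parity sectors. For each degree $l$, one sector contains the multipoles of electric type and the other those of magnetic type. We work in one sector. The results are the same in both.

\subsection{Stationary Perturbations}
\label{sec:stationary}

On the seed, tensor and vector perturbations are independent, and the stationary ones are known \cite{BD76,Chrz75,LCF21}. For spin $s=1,2$ and each $l\ge\max(m,s)$ there is one mode per parity that is smooth on the future horizon. Its Teukolsky scalar is a single spin-weighted spherical harmonic of degree $l$, and at large $z$ it becomes a flat-space tidal field of that degree. For $m\neq0$ the Teukolsky scalars determine the perturbation up to gauge \cite{Wald73}, so there are no further modes. We label the modes by their tidal amplitudes $p_0$ and $q_0$,
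\begin{equation}
\label{eq:tidal}
\delta X\simeq p_0\,z^l\,Y_{lm},\qquad \delta Y\simeq q_0\,z^l\,Y_{lm}\qquad(z\to\infty).
\end{equation}
Here $Y_{lm}$ is a spherical harmonic. Eq.~\eqref{eq:tidal} refers to the perturbations of the real parts of $X$ and $Y$ for electric type, and of their imaginary parts for magnetic type. For $l=1$ there is no tensor mode, so $p_0=0$.

The steps of Sec.~\ref{sec:Harrison} use only the field equations and primitives of closed forms, so they can be linearized. Primitives are needed for $\delta\Phi$, for $\delta\cE$, and for the one-form $\delta\beta+\delta(|\Lambda|^2)\,\tau$ on the space of orbits. They exist globally and are smooth, because a closed form $\varpi$ with azimuthal dependence $\eu^{\iu m\phi}$ obeys
\begin{equation}
\varpi=\dd\bigl(\iota_{\partial_\phi}\varpi/\iu m\bigr).
\end{equation}
The remaining freedom, a gradient in $\delta\beta$, is a shift of the coordinate $v$. The inverse map is obtained by $S\to-S$.

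The transformation is therefore a bijection, up to gauge, between the horizon-regular stationary perturbations of the seed and those of the MOG black hole. Since \eqref{eq:Harrison} is linear, the tidal amplitudes $(p,q)$ of a MOG mode are related to those of its seed by
\begin{equation}
\label{eq:pq}
p_0=Cp-Sq,\qquad q_0=Cq-Sp .
\end{equation}

For $l=1$ this gives
\begin{equation}
\label{eq:dipole}
q_0=q/C,\qquad p=(\cQ/\cM)\,q .
\end{equation}
A dipole in $X$ carries no curvature. It describes a uniformly accelerated frame for electric type and a rigidly rotating frame for magnetic type. The value \eqref{eq:dipole} is the one that follows the acceleration of the charged hole, or its Larmor precession with gyromagnetic ratio $2$. The motion of the hole is thus included.

\subsection{Conserved Flux}

Two solutions of the linearized equations define a closed three-form $J(\delta_1,\delta_2)$, the symplectic current \cite{BW90}. For a mode $\delta$ of real frequency, $J(\bar\delta,\delta)$ is stationary. Hence
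\begin{equation}
\cN\propto\iu\oint\iota_\xi J(\bar\delta,\delta)
\end{equation}
is gauge invariant and has the same value on every sphere around the hole. We normalize $\cN$ to be the net outward flux of quanta, so that $\omega\cN$ and $m\cN$ are the extracted power and torque. By the area theorem, $\cN$ has the sign of $\sigma$ \cite{Bek73}.

For stationary perturbations we evaluate $\cN$ on a sphere outside the ergoregion. There $\iota_\xi J$ is the symplectic current of the Einstein--Maxwell Lagrangian reduced along $\xi$. One passes from that Lagrangian to \eqref{eq:L3} in two steps. The first discards total derivatives, which do not change the flux. The second replaces each of the two one-form potentials $A$ on the space of orbits by a dual scalar $\psi$. In the symplectic potential this replaces a term $\delta A\wedge\dd\psi$ by $\psi\,\dd\delta A$. The difference is exact and integrates to zero over the sphere.

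Thus $\cN$ is the symplectic flux of $L_3$. The map \eqref{eq:Harrison} is a point transformation that leaves $L_3$ unchanged, so it preserves this flux. A stationary perturbation of the MOG black hole therefore carries exactly the flux of its seed,
\begin{equation}
\label{eq:fluxinv}
\cN_{\mathrm{MOG}}=\cN_{\mathrm{seed}} .
\end{equation}

\subsection{Asymptotic Solutions}

Next we relate tidal amplitudes to incident waves. Far from the hole, spacetime is flat at leading order. Let $E_i$ and $E_{ij}$ be the electric parts of $\delta F$ and of the Weyl tensor. We treat electric type, from which magnetic type follows by duality.

The scalars $\psi_1=x^iE_i$ and $\psi_2=x^ix^jE_{ij}$ obey the wave equation. For a regular multipole wave both are therefore proportional to $j_l(\omega r)Y_{lm}$. Write the incoming part as $\psi_s=h(t+r)Y_{lm}/r$. Since $E_i$ and $E_{ij}$ are divergence-free, their transverse orthonormal components satisfy
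\begin{equation}
D^AE_A=-h'Y_{lm}/r,\qquad D^AD^BE_{AB}=h''Y_{lm}/r
\end{equation}
at large $r$, where $D_A$ is the derivative on the unit sphere. Integration over the solid angle gives
\begin{equation}
\oint r^2|E_A|^2=\frac{|h'|^2}{l(l+1)},\qquad
\oint r^2|E_{AB}|^2=\frac{2\,|h''|^2}{(l-1)l(l+1)(l+2)} .
\end{equation}
The energy flux densities are $|E_A|^2/4\pi G$ and $|E_{AB}|^2/8\pi G\omega^2$. In both cases the incident power is thus $|h'|^2(l-s)!/[4\pi G\,(l+s)!]$.

For $\omega r\ll1$ the fields are stationary, with $E_i=\partial_i\delta Y$ and $E_{ij}=\partial_i\partial_j\delta X$ up to signs. So $\psi_s$ is $l!/(l-s)!$ times the tidal potential. Let $c_l=(c^{\mathrm T}_l,c^{\mathrm V}_l)$ be the incident tensor and vector amplitudes, normalized to unit flux of quanta. With a suitable choice of phases we obtain
\begin{equation}
\label{eq:incident}
p=A_l\,\omega^{l+1/2}\sqrt{n_2}\;c_l^{\mathrm T},\qquad
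q=A_l\,\omega^{l+1/2}\sqrt{n_1}\;c_l^{\mathrm V}.
\end{equation}
The constant $A_l$ is common to both fields, and $n_s=(l-s)!\,(l+s)!/(l!)^2$, that is,
\begin{equation}
n_1=\frac{l+1}{l},\qquad n_2=\frac{(l+1)(l+2)}{l(l-1)} .
\end{equation}

For a Kerr black hole, the long-wavelength amplification factor of a field of spin $s=0,1,2$ is $n_s^2Z^{(0)}_l$ \cite{Sta73,SC74,Page76}, where
\begin{equation}
\label{eq:Z0}
Z^{(0)}_l=k_l\,\omega^{2l+1}P_l,\qquad
k_l=\frac{4}{[(2l-1)!!\,(2l+1)!!]^2},\qquad
P_l=\sigma\prod_{n=1}^{l}(n^2b^2+\sigma^2).
\end{equation}
Different separated modes do not interfere in the flux. We apply this result and \eqref{eq:incident} to the seed, let $\omega\to0$, and use \eqref{eq:pq} and \eqref{eq:fluxinv}. The exact flux of a superposition of the stationary MOG modes is then
\begin{equation}
\label{eq:statflux}
\cN=\sum_l\frac{k_lP_l}{A_l^2}\Bigl(n_2\,|Cp_l-Sq_l|^2+n_1\,|Cq_l-Sp_l|^2\Bigr),\qquad\sigma=am .
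\end{equation}
For $l=1$ the bracket is replaced by $n_1|q_1|^2/C^2$.

Test scalars and light obey the Teukolsky equations with the modified $\Delta$ on the MOG background \cite{DF79}. In the near zone these depend on the hole only through $b$ and $\sigma$. Their amplification factors are therefore still $Z_l^{(0)}$ and $n_1^2Z_l^{(0)}$.

\section{Superradiance}
\label{sec:SR}

The reflection coefficient is now a matrix $\mathbf R$ acting on the incident amplitudes $c=(c_l)$. The net flux is $\cN=c^\dagger\mathbf Zc$, with $\mathbf Z=\mathbf R^\dagger\mathbf R-1$. The amplification factors are the eigenvalues of $\mathbf Z$. For $\alpha=0$ they are the usual gains $|\mathcal R|^2-1$ of the spheroidal modes.

\subsection{Amplification at Low Frequencies}
\label{sec:low}

Let $\cM\omega\to0$ at fixed $\alpha$ and $a$. The near zone $r\ll1/\omega$ and the wave zone $r\gg\cM$ then overlap. An incident wave of degree $l$ produces a near-zone field of order $\omega^{l+1/2}$, which is stationary at that order and has the tidal amplitudes \eqref{eq:incident}. By Sec.~\ref{sec:stationary}, this field is the corresponding mode of degree $l$ plus modes of lower degree. We shall not need the coefficients of the latter.

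Put $\mathbf D=\operatorname{diag}(\omega^{l+1/2})$. Eq.~\eqref{eq:statflux} then says that $\mathbf D^{-1}\mathbf Z\mathbf D^{-1}\to\mathbf H^\dagger\mathbf H$, where $\mathbf H$ is block upper triangular in $l$. Its diagonal blocks are $(k_lP_l)^{1/2}\,\mathsf V_l$, with
\begin{equation}
\label{eq:V}
\mathsf V_1=\frac2C,\qquad
\mathsf V_l=\begin{pmatrix}Cn_2&-S\sqrt{n_1n_2}\\-S\sqrt{n_1n_2}&Cn_1\end{pmatrix}\quad(l\ge2).
\end{equation}
We may truncate at a large degree, since higher degrees carry higher powers of $\omega$. Block Gaussian elimination gives $\mathbf D^{-1}\mathbf Z\mathbf D^{-1}=\mathbf U^\dagger\mathbf W\mathbf U$. Here $\mathbf U$ is bounded and block upper triangular with unit diagonal, and $\mathbf W$ is block diagonal with blocks tending to $k_lP_l\mathsf V_l^2$. Therefore
\begin{equation}
\mathbf Z=(\mathbf D^{-1}\mathbf U\mathbf D)^\dagger\,(\mathbf D\mathbf W\mathbf D)\,(\mathbf D^{-1}\mathbf U\mathbf D).
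\end{equation}
The off-diagonal blocks of $\mathbf D^{-1}\mathbf U\mathbf D$ carry positive powers of $\omega$, so this matrix tends to the identity. By the min-max principle, it changes each eigenvalue by a factor that tends to one. The amplification factors are thus the eigenvalues of $Z_l^{(0)}\mathsf V_l^2$:
\begin{equation}
\label{eq:low}
Z_{l\pm}\simeq\nu_{l\pm}^2\,Z_l^{(0)},
\end{equation}
with
\begin{equation}
\label{eq:nu}
\begin{split}
\nu_{1-}&=\frac{2}{\sqrt{1+\alpha}},\\
\nu_{l\pm}&=\frac{l+1}{2l(l-1)}\left[(2l+1)\sqrt{1+\alpha}\pm\sqrt{9+(2l+1)^2\alpha}\,\right]\qquad(l\ge2).
\end{split}
\end{equation}
At $\alpha=0$ we have $\nu_{l+}=n_2$ and $\nu_{l-}=n_1$. We call the channels $(l,+)$ tensor-led and the channels $(l,-)$ vector-led.

So far $\sigma\simeq am$. If $a$ tends to zero together with $\omega$, the frequency dependence of $\sigma$ matters. The horizon-regular solutions depend smoothly on $a$ and $\omega$ for $b>0$, and their flux changes sign at $\sigma=0$. The flux is therefore $\sigma$ times a Hermitian form that is continuous at $a=\omega=0$. Its value there is fixed by letting $\omega\to0$ first. Hence \eqref{eq:low}, with $\sigma$ from \eqref{eq:sigma}, holds across the whole band for slow rotation.

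This permits an independent check at $a=0$, where $b=M_0$ and $-Z$ is an absorption probability. The odd-parity master fields of the static hole have the potentials \cite{Moncrief,Chandra}
\begin{equation}
\label{eq:Moncrief}
\frac{\Delta}{r^4}\left[l(l+1)-\frac{d_\pm}{r}+\frac{4\cQ^2}{r^2}\right],\qquad
d_\pm=3\cM\pm\sqrt{9\cM^2+4(l-1)(l+2)\cQ^2}.
\end{equation}
Their regular static solutions that grow like $r^{l+1}$ are
\begin{equation}
\psi_{1-}=r^2-3\cQ^2+\frac{2\cQ^4}{\cM r},\qquad
\psi_{2\pm}=(r^2-\cQ^2)\left(r+\frac{\cQ^2}{r}-\frac{d_\mp}{4}\right).
\end{equation}
For a test scalar the corresponding solutions are $rz$ and $r(z^2-b^2/3)$. The absorption probability is proportional to the squared horizon value. The ratios of the horizon values to the scalar ones are $2b/\cM$ and $3\bigl(5\cM\pm\sqrt{9\cM^2+16\cQ^2}\bigr)/4b$, in agreement with \eqref{eq:nu}.

\subsection{Amplification across the Superradiant Band}
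\label{sec:band}

We now turn to large $\alpha$ and define
\begin{equation}
\epsilon=\frac{M_0}{\cM}=(1+\alpha)^{-1/2},\qquad
\chi=\frac{a}{M_0},\qquad
x=\frac{\omega}{m\OH}.
\end{equation}
Let $\epsilon\to0$, with $\chi,x\in(0,1)$ fixed or tending to zero. Then $a/\cM$, $b/\cM$ and $\cM\omega$ are all $O(\epsilon)$, so the entire band has long wavelengths. However, $\omega$ is comparable to the surface gravity. The field near the horizon is no longer stationary, and \eqref{eq:low} fails. There are three regions to consider.

\paragraph{The throat, $z\sim\epsilon\cM$.}
In coordinates that corotate with the horizon, the background tends to the spherically symmetric throat of a static hole with the same $b$. The wave has frequency $\omega-m\OH$ there, and the channels $(l,\pm)$ decouple. At $r=\cQ=\cM$ the bracket in \eqref{eq:Moncrief} equals $j(j+1)$ with
\begin{equation}
\label{eq:j}
j=l\mp1 .
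\end{equation}
The even-parity potentials \cite{Chandra} have the same limit. Each master field obeys
\begin{equation}
\frac{d}{dz}\left(\Delta\frac{d\psi}{dz}\right)+\left[\frac{\sigma^2}{\Delta}-j(j+1)\right]\psi=0 ,
\end{equation}
whose ingoing solution is
\begin{equation}
\psi=\left(\frac{z-b}{z+b}\right)^{\iu\sigma/2b}
{}_2F_1\!\left(-j,j+1;1+\frac{\iu\sigma}{b};\frac{b-z}{2b}\right)
\simeq\frac{(2j-1)!!\;z^j}{\prod_{n=1}^j(nb+\iu\sigma)}\quad(z\gg\epsilon\cM).
\end{equation}
It carries the flux $\Delta\im(\bar\psi\psi')=\sigma$. A solution that behaves like $z^j$ therefore carries a flux proportional to $P_j$.

\paragraph{The wave zone, $r\sim1/\omega$.}
As before, an incident wave of degree $l$ produces a tidal amplitude proportional to $\omega^{l+1/2}$.

\paragraph{The intermediate region, $z\sim\cM$.}
The gauge-invariant Newman--Penrose variables obey a closed system whose coefficients are polynomial in $\omega$ and regular in $a$ and $b^2$ \cite{Chandra}. At zeroth order it is the static, spherically symmetric system with $\cQ=\cM$. Its solutions connect the tidal field of each channel to the power $z^j$ of the same channel. The connection coefficients are finite and nonzero because the potentials are positive. After these constants are absorbed, the matrix $\mathbf N$ that maps tidal amplitudes to coefficients of $z^j$ is $1+O(\epsilon)$, up to logarithms.

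The first-order corrections are linear in $\cM\omega$ and $a/\cM$. Only the latter can change $l$, and the rigid rotation of the throat does not do so. Once that rotation is removed, the $O(a)$ terms of the background are bounded in an orthonormal frame at both ends of the region. The zeroth-order solution of the channel $(l,-)$ vanishes like $z^{l+1}$ at the inner end and is a tidal field of degree $l$ at the outer end. It therefore resonates at neither end with the channel $(l+1,+)$, for which these exponents are $l$ and $l+1$. It follows that
\begin{equation}
\label{eq:mix}
N_{(l+1,+),(l,-)}=\mathrm{const}\times a/\cM
\end{equation}
at first order, with no logarithm and with a constant that is independent of $\chi$ and $x$.

\bigskip
Matching the three regions gives $\mathbf Z=\mathbf T^\dagger\mathbf T$ with
\begin{equation}
\mathbf T\simeq\mathbf E\,\mathbf N\,\mathbf D ,
\end{equation}
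where $\mathbf E$ is diagonal with entries proportional to $\sqrt{P_j}$. Corrections inside the throat and inside the wave zone multiply $\mathbf T$ from the left and from the right by matrices that tend to the identity. They do not affect the leading singular values. The small entries of $\mathbf N$ can do so, because they stand between two strongly graded matrices.

To find out which entries matter, we factor $\mathbf N=\mathbf N_1\mathbf N_2\mathbf N_3$ with each factor close to the identity. We assign an off-diagonal entry $(I,J)$ to $\mathbf N_1$ if $j_I\ge j_J$, otherwise to $\mathbf N_3$ if $l_J\ge l_I$, and otherwise to $\mathbf N_2$. Diagonal corrections go into $\mathbf N_1$. The factorization exists by the inverse function theorem, and the entries agree with those of $\mathbf N$ at first order. By construction, $\mathbf E\mathbf N_1\mathbf E^{-1}$ and $\mathbf D^{-1}\mathbf N_3\mathbf D$ tend to the identity, so both factors can be dropped.

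The entries of $\mathbf N_2$ have $j_I<j_J$ and $l_I>l_J$. By \eqref{eq:j}, these are exactly the entries \eqref{eq:mix}. The problem thus splits into pairs of channels $(l,-)$ and $(l+1,+)$ with $l\ge m$, each described by a block
\begin{equation}
\mathsf T_l=\begin{pmatrix}t_1&0\\t_2&t_3\end{pmatrix},
\end{equation}
\begin{equation}
\label{eq:t}
|t_1|^2=\kappa_1\frac{\omega^{2l+1}P_{l+1}}{\cM^2},\qquad
|t_2|^2=\kappa_2\frac{a^2\omega^{2l+1}P_l}{\cM^2},\qquad
|t_3|^2=\kappa_3\,\cM^2\omega^{2l+3}P_l .
\end{equation}
The numbers $\kappa_i$ do not depend on $\chi$ or $x$. For $m\ge2$ the channel $(m,+)$ has no partner, and its gain has the form of $|t_3|^2$ with $l=m-1$.

This expansion required no lower bound on $\omega$. We can therefore determine the $\kappa_i$ by letting $x\to0$ and comparing with \eqref{eq:low}. In that limit $Z_{l-}=|t_1|^2+|t_2|^2$ and $Z_{l-}Z_{l+1,+}=|t_1t_3|^2$. With $L=l+1$, eq.~\eqref{eq:nu} gives for large $\alpha$
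\begin{equation}
\nu_{l-}\simeq\frac{L(l+2)}{l(2l+1)}\,\epsilon,\qquad
\nu_{l+1,+}\simeq\frac{(l+2)(2l+3)}{lL}\,\frac1\epsilon .
\end{equation}
We put $K_l=k_l(l+2)^2/[l(2l+1)]^2$ and use $k_{l+1}=k_l/[(2l+1)(2l+3)]^2$. The two conditions become
\begin{equation}
\kappa_1(L^2b^2+m^2a^2)+\kappa_2a^2=K_lL^2(b^2+a^2),\qquad \kappa_1\kappa_3=K_l^2 .
\end{equation}
They must hold for all $a/b$, so
\begin{equation}
\label{eq:kappa}
\kappa_1=\kappa_3=K_l,\qquad \kappa_2=(L^2-m^2)\,K_l .
\end{equation}
For the unpaired channel we use $P_m=m^2M_0^2P_{m-1}$ at $\omega=0$, and again find $\kappa_3=K_{m-1}$.

Eq.~\eqref{eq:kappa} passes three checks that were not imposed. First, $\kappa_1$ and $\kappa_3$ do not depend on $m$, as spherical symmetry at zeroth order demands. Second, $L^2-m^2$ is the dependence that the Wigner--Eckart theorem requires of a squared transition amplitude $l\to l+1$ that is linear in the spin. Third, $\kappa_1=\kappa_3$ reproduces the known equality of the transmission probabilities of these two channels for the static extremal hole \cite{OOMI97}.

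Since $w\simeq\cM^2\omega$ and $\sigma+w=am$, the eigenvalues of $\mathsf T_l^\dagger\mathsf T_l$ are $K_l\,\omega^{2l+1}P_l\,\lambda/\cM^2$, where
\begin{equation}
\label{eq:quadratic}
\lambda^2-(L^2M_0^2-2\sigma w)\,\lambda+w^2(L^2b^2+\sigma^2)=0 .
\end{equation}
We write the larger root as $L^2M_0^2F_l$ and note that the product of the two eigenvalues is the same as in \eqref{eq:low}. This yields our main result,
\begin{equation}
\label{eq:main}
\boxed{\;Z_{l-}\simeq\nu_{l-}^2\,F_l\,Z_l^{(0)},\qquad
Z_{l+}\simeq\frac{\nu_{l+}^2}{F_{l-1}}\,Z_l^{(0)}\;}
\end{equation}
with $Z_l^{(0)}$ from \eqref{eq:Z0}, $\nu_{l\pm}$ from \eqref{eq:nu}, and
\begin{equation}
\label{eq:F}
\begin{split}
F_l&=\frac12-\frac{\sigma w}{L^2M_0^2}
+\frac12\sqrt{1-\frac{4amw}{L^2M_0^2}+\frac{4a^2w^2}{L^2M_0^4}}\qquad(l\ge m),\\
F_{m-1}&=\frac{m^2b^2+\sigma^2}{m^2M_0^2}.
\end{split}
\end{equation}
At fixed $\alpha$, the limit $\cM\omega\to0$ implies $w/M_0\to0$ and hence $F_l\to1$. So \eqref{eq:main} contains \eqref{eq:low}. It is the leading term at low frequency for any $\alpha$ and any spin, across the band for slow rotation at any $\alpha$, and across the band for any spin at large $\alpha$.

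\subsection{Energy Flux Ratios}

As in \cite{WNM}, we first compare MOG and GR black holes with the same $M$ and the same $a\le\GN M$. For equal incident power at a frequency well below both critical frequencies, the extracted powers are in the ratio of the amplification factors. For test scalars and for light, \eqref{eq:Z0} gives the ratio
\begin{equation}
\label{eq:ratio}
\Gamma_{lm}=\prod_{n=1}^l\left[1+\frac{\alpha\,n^2\GN^2M^2}{n^2(\GN^2M^2-a^2)+m^2a^2}\right]\ge1+\alpha .
\end{equation}
The inequality holds because every factor is at least one and the factor with $n=m$ equals $1+\alpha$. For the tensor-led waves, \eqref{eq:nu} gives
\begin{equation}
\label{eq:ratioT}
\frac{(Z_{l+})_{\mathrm{MOG}}}{(Z_{l+})_{\mathrm{GR}}}
=\Gamma_{lm}\left[\frac{(2l+1)\sqrt{1+\alpha}+\sqrt{9+(2l+1)^2\alpha}}{2l+4}\right]^2
\ge(1+\alpha)^2 .
\end{equation}
For example, for $\alpha=1$ and $l=m=2$ the ratio runs from $10.4$ at small spin to $6.5$ at $a=\GN M$. At the lower end of the band, the MOG black hole is therefore the stronger amplifier. For the vector dipole the two dependences on $\alpha$ cancel, and $Z_{1-}\simeq\frac{16}{9}\,a\,\GN^2M^2\omega^3$.

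Next we consider the whole band at large $\alpha$. The block $\mathsf T_l$ contributes gains of order $\epsilon^{4l+4}$. The leading channels are thus the pair $(1,-)$, $(2,+)$ for $m=1$ and the single channel $(2,+)$ for $m=2$. With $K_1=4/9$ we find
\begin{align}
m=1:&& Z_{1-}+Z_{2+}&\simeq\frac{8\,\chi^4x^3(1-x)\,[1-\chi^2x(2-x)]\,[2-\chi^2x(1-x)]}{9\,(1+\alpha)^4},\label{eq:m1}\\
m=2:&& Z_{2+}&\simeq\frac{256\,\chi^6x^5(1-x)\,[1-\chi^2+4\chi^2(1-x)^2]}{9\,(1+\alpha)^4}.\label{eq:m2}
\end{align}
For light the leading mode is $l=m=1$, with
\begin{equation}
\label{eq:light}
Z_\gamma\simeq\frac{16\,\chi^4x^3(1-x)\,[1-\chi^2x(2-x)]}{9\,(1+\alpha)^3}.
\end{equation}

These expressions can be maximized explicitly. For $x\le3/4$, eq.~\eqref{eq:m2} increases with $\chi$, and at $\chi=1$ it is proportional to $x^5(1-x)^3$, which peaks at $x=5/8$. For $x\ge3/4$ its maximum over $\chi$ is proportional to $x^5(1-x)[1-4(1-x)^2]^{-3}$, which decreases with $x$.

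In \eqref{eq:light}, the optimal spin is $\chi^2=2/[3x(2-x)]$ whenever this is at most one. The numerator divided by $16$ then equals $4x(1-x)/[27(2-x)^2]$, with maximum $1/54$ at $x=2/3$. Otherwise the optimum is $\chi=1$, and the same quantity is $x^3(1-x)^3\le1/64$. Finally, \eqref{eq:m1} is at most $Z_\gamma/(1+\alpha)$, which stays below the peak of \eqref{eq:m2}. The peak gains are therefore
\begin{align}
Z_{\mathrm{grav}}^{\max}&\simeq\frac{9375}{16384}\,(1+\alpha)^{-4}
&&\text{at }\ \chi\to1,\ \ x=\tfrac58,\ \ m=2,\label{eq:peak}\\
Z_\gamma^{\max}&\simeq\frac{8}{243}\,(1+\alpha)^{-3}
&&\text{at }\ \chi=\tfrac{\sqrt3}{2},\ \ x=\tfrac23,\ \ m=1 .
\end{align}
The scalar peak is a quarter of $Z_\gamma^{\max}$. Gravitational waves, which are amplified the most in GR, are thus amplified the least at sufficiently large $\alpha$.

As a last application, take a thermal bath with $k_{\mathrm B}T\gg\OH$, so that each mode in the band has occupation number $k_{\mathrm B}T/\omega$. The power extracted in the superradiant band is $\dot E=(k_{\mathrm B}T/2\pi)\sum\int Z\,\dd\omega$, summed over channels, orders and both parities. Integration of \eqref{eq:m1}--\eqref{eq:light} gives
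\begin{align}
\dot E_{\mathrm{grav}}&\simeq\frac{4\,k_{\mathrm B}T\,\OH}{2835\,\pi}\,
\frac{\chi^4\,(63+900\chi^2-635\chi^4)}{(1+\alpha)^4},\\
\dot E_\gamma&\simeq\frac{4\,k_{\mathrm B}T\,\OH}{2835\,\pi}\,
\frac{\chi^4\,(63-54\chi^2)}{(1+\alpha)^3}.
\end{align}
At fixed $M$ and $a$ we have $\chi^2\propto(1+\alpha)^{-1}$ and, for large $\alpha$, $\OH\propto(1+\alpha)^{-2}$. The two powers then fall as $(1+\alpha)^{-8}$ and $(1+\alpha)^{-7}$. For a hot bath and large $\alpha$ this confirms the dimming predicted in \cite{WNM} and determines its rate.

\section{Summary and Outlook}
\label{sec:summary}

We have computed the long-wavelength amplification of coupled tensor and vector waves by rotating MOG black holes, and with it the gravito-electromagnetic amplification by Kerr--Newman black holes. Two observations made a closed form possible. The Harrison transformation carries the stationary non-axisymmetric perturbations of a Kerr black hole to those of the charged hole and preserves their flux. At large $\alpha$ the finite-frequency problem reduces to pairs of channels, whose constants are fixed by the stationary limit.

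The result, eq.~\eqref{eq:main}, shows that the critical frequency alone does not decide whether a MOG black hole is fainter. At low frequency its gain exceeds the GR value by a factor of at least $1+\alpha$ for light and at least $(1+\alpha)^2$ for tensor-led waves. At large $\alpha$ its peak gain and the power it gives to a hot bath are suppressed. The exponent of this suppression differs between light and gravitational waves, which reverses their order.

Our results hold for constant MOG scalar fields and for frequencies far above the vector mass. They do not cover the upper part of the band for rapidly rotating holes with $\alpha$ of order one. In particular, \eqref{eq:peak} is an asymptotic law with expansion parameter $(1+\alpha)^{-1/2}$, and it should not be used as a numerical estimate for nearly extremal holes with $\alpha\lesssim10$. That range calls for an integration of the separated equations of \cite{Hintz26}, for which \eqref{eq:main} provides limiting values in every channel.

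\begin{thebibliography}{99}
\small
\bibitem{Bek73} J.~D.~Bekenstein, Phys.\ Rev.\ D \textbf{7} (1973) 949.
\bibitem{Brito} R.~Brito, V.~Cardoso and P.~Pani, \emph{Superradiance}, arXiv:1501.06570.
\bibitem{TP74} S.~A.~Teukolsky and W.~H.~Press, Astrophys.\ J.\ \textbf{193} (1974) 443.
\bibitem{Sta73} A.~A.~Starobinsky, Sov.\ Phys.\ JETP \textbf{37} (1973) 28.
\bibitem{SC74} A.~A.~Starobinsky and S.~M.~Churilov, Sov.\ Phys.\ JETP \textbf{38} (1974) 1.
\bibitem{Page76} D.~N.~Page, Phys.\ Rev.\ D \textbf{13} (1976) 198.
\bibitem{Mof06} J.~W.~Moffat, JCAP \textbf{03} (2006) 004.
\bibitem{Mof15} J.~W.~Moffat, Eur.\ Phys.\ J.\ C \textbf{75} (2015) 175.
\bibitem{WNM} M.~F.~Wondrak, P.~Nicolini and J.~W.~Moffat, \emph{Superradiance in Modified Gravity (MOG)}, arXiv:1809.07509.
\bibitem{Shod26} B.~Shodikulov, B.~Turimov, A.~Abdujabbarov and C.~Yuan, \emph{Quasinormal Modes of a Massive Scalar Field Coupled to the Vector Field of the Kerr-MOG Black Hole}, arXiv:2612.44146.
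\bibitem{Moncrief} V.~Moncrief, Phys.\ Rev.\ D \textbf{9} (1974) 2707; \textbf{10} (1974) 1057; \textbf{12} (1975) 1526.
\bibitem{Chandra} S.~Chandrasekhar, \emph{The Mathematical Theory of Black Holes}, Oxford University Press (1983), Chs.~5 and 11.
\bibitem{CHO09} L.~C.~B.~Crispino, A.~Higuchi and E.~S.~Oliveira, Phys.\ Rev.\ D \textbf{80} (2009) 104026.
\bibitem{BIPU} A.~R.~Brown, L.~V.~Iliesiu, G.~Penington and M.~Usatyuk, \emph{The evaporation of charged black holes}, arXiv:2411.03447.
\bibitem{Hintz26} P.~Hintz, \emph{Perturbations of Kerr-Newman black holes: separation and mode stability}, arXiv:2609.33661.
\bibitem{DCH26} K.~Destounis, V.~Cardoso and P.~Hintz, \emph{The quasinormal modes of Kerr-Newman black holes: a separated approach}, arXiv:2610.07142.
\bibitem{Moto26} H.~Motohashi, \emph{Charge-regular formulation and radiative amplitudes of Kerr-Newman perturbations}, arXiv:2610.10529.
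\bibitem{Dest26} K.~Destounis, \emph{Gravitational-to-electromagnetic conversion by near-extremal Kerr--Newman black holes}, arXiv:2612.02618.
\bibitem{CKPS26} S.~Chakraborty, T.~Katagiri, P.~Pani and J.-X.~Shi, \emph{Vanishing Love Numbers of Kerr-Newman Black Holes}, arXiv:2610.17179.
\bibitem{AllOrders26} \emph{Vanishing of the Kerr-Newman Love numbers at All Orders and the Role of Symmetries}, arXiv:2612.33230.
\bibitem{HarrisonRN26} \emph{Exact Love Numbers of Reissner-Nordstr\"om Black Holes from Harrison Transformation}, arXiv:2612.12072.
\bibitem{Ernst68} F.~J.~Ernst, Phys.\ Rev.\ \textbf{168} (1968) 1415.
\bibitem{Kinn73} W.~Kinnersley, J.\ Math.\ Phys.\ \textbf{14} (1973) 651.
\bibitem{Exact} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press (2003), Chs.~18 and 34.
\bibitem{Harr68} B.~K.~Harrison, J.\ Math.\ Phys.\ \textbf{9} (1968) 1744.
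\bibitem{Ger71} R.~Geroch, J.\ Math.\ Phys.\ \textbf{12} (1971) 918.
\bibitem{BD76} J.~Bi\v{c}\'ak and L.~Dvo\v{r}\'ak, Gen.\ Rel.\ Grav.\ \textbf{7} (1976) 959.
\bibitem{Chrz75} P.~L.~Chrzanowski, Phys.\ Rev.\ D \textbf{11} (1975) 2042.
\bibitem{LCF21} A.~Le~Tiec, M.~Casals and E.~Franzin, Phys.\ Rev.\ D \textbf{103} (2021) 084021.
\bibitem{Wald73} R.~M.~Wald, J.\ Math.\ Phys.\ \textbf{14} (1973) 1453.
\bibitem{BW90} G.~A.~Burnett and R.~M.~Wald, Proc.\ R.\ Soc.\ Lond.\ A \textbf{430} (1990) 57.
\bibitem{DF79} A.~L.~Dudley and J.~D.~Finley, J.\ Math.\ Phys.\ \textbf{20} (1979) 311.
\bibitem{OOMI97} H.~Onozawa, T.~Okamura, T.~Mishima and H.~Ishihara, Phys.\ Rev.\ D \textbf{55} (1997) R4529.
\end{thebibliography}

\end{document}
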